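# The shortest abelian functional equations of weight three

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study equations $F_1(U_1)+\dots+F_N(U_N)=0$ in which the $U_i$ are algebraic functions of two variables and the $F_i$ are hyperlogarithms. We prove that a non-elementary equation of weight three has at least nine terms, and that with nine terms its web is the Spence–Kummer web. In particular, the equation of Spence and Kummer is the shortest two-variable equation of the trilogarithm, and the only one of its length. An antisymmetric equation of weight three has at least ten terms, and with ten terms it comes from a quartic del Pezzo surface. No assumption is made on the degrees of the $U_i$, on the genera of their level curves, or on the underlying surface. We also obtain lower bounds for $N$ in every weight.

## 1 Introduction and notations

### 1.1 Introduction

Consider an abelian functional equation
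$$F_1(U_1)+F_2(U_2)+\dots+F_N(U_N)=0, \tag{$\mathcal E$}$$
where the $U_i$ are pairwise independent algebraic functions of two variables. Their level curves form a planar $N$-web. The logarithm satisfies such an equation with three terms, and the dilogarithm one with five. For the trilogarithm, put $w=(1-y)/(1-x)$ and
$$(X_1,\dots,X_9)=\Big(x,\ y,\ \frac xy,\ w,\ \frac{xw}{y},\ xy,\ -xw,\ -\frac wy,\ \frac{xw^2}{y}\Big).$$
Spence (1809) and Kummer (1840) found that
$$\sum_{i=1}^9 \kappa_i\,\mathrm{Li}_3(X_i)=\text{a polynomial in logarithms},\qquad \kappa=(2,2,-1,2,2,-1,2,2,-1). \tag{SK}$$

The web of the five-term equation is Bol's web, defined by $X_1,\dots,X_5$. It was the first known *exceptional* web, meaning that it has maximal rank without being algebraizable. Pirio [Pi1] and, independently, Robert showed that the web of (SK) is exceptional too. Castravet and Pirio [CP] later found an identity $\mathrm{HLog}^n$ among antisymmetric hyperlogarithms of weight $n$ on each del Pezzo surface of degree $7-n$. The identity $\mathrm{HLog}^3$ has ten terms, and its web is again exceptional [Pi2].

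These results start from a given web and compute its abelian relations. We go in the opposite direction and show that one short relation of weight three determines the web.

Suppose that the $F_i$ are hyperlogarithms of weight at most $n$, that is, linear combinations of iterated integrals of at most $n$ forms $du/(u-c)$. Call $(\mathcal E)$ *non-elementary of weight $n$* if some $F_i$ is not a polynomial in logarithms up to terms of weight less than $n$.

**Theorem A.** *A non-elementary equation $(\mathcal E)$ of weight three has $N\ge 9$ terms. If $N=9$, its web is the Spence–Kummer web: there are independent algebraic functions $x,y$ such that, after renumbering, $U_i$ is an algebraic function of $X_i$.*

Now consider an equation
$$\sum_{k=1}^{M}a_k\,\mathrm{Li}_3(f_k)=R, \tag{$\mathcal T$}$$
where $a_k\in\mathbb C^*$, the $f_k$ are non-constant algebraic functions of two variables, and $R$ is a polynomial of weight at most three in logarithms and dilogarithms of algebraic functions. Group together the terms whose arguments are algebraically dependent. Call $(\mathcal T)$ *genuine* if some group does not by itself reduce to products and terms of lower weight. This excludes sums of one-variable equations.

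**Theorem B.** *A genuine equation $(\mathcal T)$ has $M\ge9$ terms. If $M=9$, then after renumbering $f_k=X_k^{\pm1}$ for suitable algebraic functions $x,y$, and $(a_k)$ is proportional to $\kappa$.*

**Theorem C.** *Suppose that $(\mathcal E)$ has weight three and that the symbol of some $F_i$ has a non-zero totally antisymmetric part. Then $N\ge10$. If $N=10$, the web is the pull-back of the web of conics on a smooth quartic del Pezzo surface, and the antisymmetric part of the symbol of $(\mathcal E)$ is a multiple of that of $\mathrm{HLog}^3$.*

So in both cases a shortest equation forces its web to be exceptional. In higher weight we prove the following.

**Theorem D.** *Let $(\mathcal E)$ be non-elementary of weight $n\ge3$.*

1. *One has $N\ge n(n+1)/2+3$.*
2. *Suppose that the symbols of the $F_i$ are totally antisymmetric, that the $U_i$ are rational functions on a smooth projective surface, and that the divisor $U_i^*(c)$ is reduced for every singular point $c$ of $F_i$. Then $N>(n/2)^{n/2}$.*

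The main tool is that a divisor splits an equation into two shorter ones with no term in common. The residue along the divisor keeps only terms whose argument is constant on it. Restricting two antisymmetrized letters to the divisor keeps only the other terms. This gives $9=6+3$ and $10=5+5$. When $N=9$, the splittings produce nine points in a real projective plane. We determine their incidences using the Sylvester–Gallai theorem, and then reconstruct the web from three copies of Bol's web.

**Remarks.**

1. The residue step is an algebraic form of the "monodromy a priori" method of [Pi1], and residues are also used in [Pi2]. The use of symbols and commutators for polylogarithmic equations goes back to Wojtkowiak [Wo] and Zagier. Section 4.2 adapts the classical derivation of the Castelnuovo–Severi inequality from the Hodge index theorem.
2. The closest earlier characterizations that we know are Bol's theorem, recalled below, and Pirio's characterization of the quartic del Pezzo web by its hexagonal 3-subwebs [Pi2]. Both prescribe many three-term relations. Wechsung's non-existence theorem [We] concerns equations whose arguments have a special form. For recent work on exceptional webs and abelian relations, see [FMP] and [FP].
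3. We do not settle the two large problems behind [Pi1]: classifying all exceptional webs, and deciding whether $\mathrm{Li}_n$ has non-trivial functional equations for every $n$ (see [Ga] for $n\le7$). We do not claim that Theorem D is sharp for $n\ge4$.

### 1.2 Notations

Throughout, $K$ is the function field of a complex algebraic surface, containing all the algebraic functions under discussion. A *pencil* is a subfield of transcendence degree one over $\mathbb C$ which is algebraically closed in $K$. The function $U_i$ lies in a unique pencil $K_i$. Different indices always denote different pencils.

For $f\in K^*$ put $[f]=df/f$. Let $V=V(K)$ be the complex span of these forms. It is isomorphic to $(K^*/\mathbb C^*)\otimes\mathbb C$, so it has a rational structure. The subspace $V_i=V(K_i)$ is defined over $\mathbb Q$. For non-constant $f$ put
$$P(f)=\langle [f],[1-f]\rangle,\qquad \{f\}=[f]\otimes([f]\wedge[1-f]).$$
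The *support* of a tensor $s\in V^{\otimes n}$ is the smallest subspace $P$ with $s\in P^{\otimes n}$.

A *relation of weight $n$* is a family $s_i\in V_i^{\otimes n}$ with $\sum s_i=0$. Its *length* is the number of non-zero $s_i$. Permuting, symmetrizing or antisymmetrizing tensor slots takes relations to relations.

A *divisor* $h$ is a divisorial valuation of $K$. It defines a linear form $\mathrm{ord}_h:V\to\mathbb C$. Let $K_h$ be its residue field and choose a uniformizer $\pi$. The map $f\mapsto (f\pi^{-\mathrm{ord}_hf})|_h$ induces a linear map $V\to V(K_h)$, written $v\mapsto\bar v$. An index $i$ is *horizontal* for $h$ if $h$ is trivial on $K_i$, and *vertical* otherwise.

## 2 General properties of relations

### 2.1 Preliminary remarks

We use four classical results. For the first see [Ch], and for the others see [BB] or [PP].

**Chen's theorem.** The symbol of top weight of a combination of iterated integrals is determined by the function, through its monodromy. Hence $(\mathcal E)$ gives a relation of weight $n$, and it is non-elementary exactly when some $s_i$ is not symmetric. Conversely, every relation integrates to an abelian relation of the web. Linearly independent relations, of any weights, give independent abelian relations. Primitives of linearly independent elements of $V_i$ are algebraically independent.

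**Bol's bound.** A $k$-web has at most $(k-1)(k-2)/2$ independent abelian relations modulo constants. In particular $V_i\cap V_j=0$, and three pencils carry at most one relation of weight one, up to a scalar.

**Bol's theorem.** If every 3-subweb of a 5-web has a non-zero abelian relation, then the web is locally equivalent to five pencils of lines or to Bol's web.

**Lie's theorem.** Suppose a 4-web has three independent abelian relations, written with differentials as $\sum_j r_j^\alpha=0$ for $\alpha=1,2,3$. Put $\varphi_j=[r_j^1:r_j^2:r_j^3]$. Then all four maps $\varphi_j$ take values in one reduced plane quartic, and there are rational 1-forms $\eta^\alpha$ on it with $r_j^\alpha=\varphi_j^*\eta^\alpha$.

**Lemma 1.** *Suppose some pencils have local first integrals $z_i$ which are linear in one system of local coordinates. Then the $i$-th components of their relations of weight one span at most a line. If $dz_i\in V_i$, these components are multiples of $dz_i$.*

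**Proof.** Differentiating an abelian relation along all the other directions shows that its $i$-th component is a polynomial in $z_i$. Any two polynomials in $z_i$ are algebraically dependent, so Chen's theorem applies. ∎

**Lemma 2.** *If $P(f)=P(g)$, then $f$ is the image of $g$ under one of the six anharmonic maps permuting $0,1,\infty$. If moreover $[f]$ is proportional to $[g]$, then $f=g^{\pm1}$.*

**Proof.** The function $f/(f-1)=[1-f]/[f]$ is a quotient of two elements of $P(g)$. So $f$ is a Möbius function of $g$. Comparing poles of the forms gives both assertions. ∎

### 2.2 Splitting a relation along a divisor

**Lemma 3.**

1. *If $i$ is horizontal for $h$, then $\mathrm{ord}_h$ vanishes on $V_i$, and $v\mapsto\bar v$ is injective on $V_i$. If $i$ is vertical, then $\bar v=0$ for every $v\in V_i$ with $\mathrm{ord}_h v=0$.*
2. *For $i\ne j$, every place of $K_i$ extends to a divisor for which $j$ is horizontal.*
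3. *If $\mathrm{ord}_hv=0$ for every divisor $h$ for which $i$ is horizontal, then $v\in V_i$.*

**Proof.** (1) In the horizontal case $K_i$ embeds in $K_h$. In the vertical case a function of $K_i$ of order zero is constant on $h$.

(2) Let $C_i,C_j$ be the curves of the two pencils, and let $c\in C_i$. Extend the valuation of $\{c\}\times C_j$ to the finite extension $K$ of $K_iK_j$.

(3) The field $K$ is a function field in one variable with constant field $K_i$. Its divisor map is therefore injective on $K^*/K_i^*$, and remains so after tensoring with $\mathbb C$. ∎

**Proposition 1.** *Let $(s_i)$ be a relation of weight $n$, and let $h$ be a divisor.*

1. *Contracting one slot with $\mathrm{ord}_h$ gives a relation of weight $n-1$ among the vertical indices.*
2. *Suppose the $s_i$ are antisymmetric in their last two slots. Let $\bar s_i$ be obtained by applying $v\mapsto \bar v$ to these two slots. Then*
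$$\sum_{i\ \mathrm{horizontal}}\bar s_i=0\quad\text{in } V^{\otimes(n-2)}\otimes\Lambda^2V(K_h).$$
*For horizontal $i$, the map $s_i\mapsto\bar s_i$ is injective.*

**Proof.** This follows from Lemma 3(1). For vertical $i$, the image of $V_i$ in $V(K_h)$ has dimension at most one, so $\bar s_i=0$. ∎

Applying linear forms on $\Lambda^2V(K_h)$ in (2) gives relations of weight $n-2$ among the horizontal indices.

### 2.3 The five-term equation revisited

For independent $x,y\in K$, call the set of planes
$$\mathcal B(x,y)=\{P(X_1),\dots,P(X_5)\}$$
a *Bol configuration*. Up to anharmonic maps, $X_1,\dots,X_5$ are the cross-ratios of four of the five points $\infty,0,1,x,y$. Permuting these points induces all permutations of the five planes.

The corresponding maps are the five conic fibrations of the quintic del Pezzo surface $\overline{\mathcal M}_{0,5}$. Its ten lines correspond to the ten pairs of fibrations. Each line is horizontal for its pair, and lies over $0$, $1$ or $\infty$ for each of the other three fibrations.

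On the line $x=y$, the functions $X_3,X_4,X_5$ equal $1$, and $[X_3]+[X_4]=[X_5]$. By symmetry we get:

$(*)$ The three fibrations vertical for a line $E$ carry a relation of weight one. Its components are the forms $\pm[f]$, where $f$ is an anharmonic transform of the relevant $X_i$ which equals $1$ on $E$.

**Lemma 4.** *A Bol configuration is determined by any three of its planes.*

**Proof.** By symmetry we may suppose that $\mathcal B(x,y)$ and $\mathcal B(x',y')$ have the same first three planes. By Lemma 2, $x'=\alpha(x)$ and $y'=\beta(y)$ with $\alpha,\beta$ anharmonic. The only polar curve of $P(x/y)$ in $(\mathbb C\setminus\{0,1\})^2$ is $x=y$, and that of $P(x'/y')$ is $\alpha(x)=\beta(y)$. Hence $\alpha=\beta$, and the configurations coincide. ∎

**Lemma 5.** *Five planes $P_j\subset V_j$ whose sum has dimension at most five form a Bol configuration.*

**Proof.** Any three of the planes are dependent, so Bol's theorem applies. The five planes together carry at least five independent relations of weight one.

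Suppose first that the web is equivalent to five pencils of lines. It is then the algebraic web of five lines $\ell_j$ in the dual plane. Its abelian relations correspond to quadratic forms $q$, and the $j$-th component vanishes exactly when $\ell_j$ divides $q$. Five of our relations span a hyperplane in this six-dimensional space.

The restriction of this hyperplane to $\ell_j$ has dimension at most two. Hence it has dimension exactly two, and the hyperplane contains all multiples of $\ell_j$. The multiples of three non-concurrent lines span all quadratic forms, so the $\ell_j$ are concurrent. The web is then parallel, contradicting Lemma 1.

So the web has first integrals $X_1,\dots,X_5$ in some local coordinates $x,y$. Three-term relations are unique, so $(*)$ shows that $P_j$ is spanned by $d\log X_j$ and $d\log(1-X_j)$. The quotient of these forms lies in $K_j$, so $X_j\in K_j$. ∎

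**Proposition 2.** *A non-zero antisymmetric relation of weight two has length at least five. If its length is five, the supports of its terms form a Bol configuration, and these five pencils carry no non-zero symmetric relation of weight two.*

**Proof.** Let $\omega_1,\dots,\omega_k$ be the non-zero terms, with supports $Q_i$. Put $Q=\bigoplus Q_i$, and let $p:Q\to V$ be the sum map. The bivector $\bigoplus\omega_i$ defines an isomorphism $Q^*\to Q$. Since $\sum\omega_i=0$, it maps $p^*(V^*)$ into $\ker p$. Therefore
$$\dim\ker p\ \ge\ \tfrac12\dim Q\ \ge\ k.$$
Counting the given relation too, Bol's bound yields $k+1\le(k-1)(k-2)/2$. Hence $k\ge5$.

If $k=5$, then all $Q_i$ are planes, their sum has dimension five, and the six relations found span all abelian relations. Lemma 5 finishes the proof. ∎

## 3 The shortest relations of weight three

### 3.1 The Spence–Kummer equation

Call a tensor in $V\otimes\Lambda^2V$ *mixed* if its total antisymmetrization vanishes. The tensors $\{f\}$ are mixed. The linear map
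$$a\otimes b\otimes c\ \longmapsto\ a\otimes(b\wedge c)-c\otimes(a\wedge b) \tag{1}$$
kills shuffle products and sends the symbol of $\mathrm{Li}_3(f)$ to $-\{f\}$. So (SK) gives the mixed relation $\sum\kappa_i\{X_i\}=0$.

**Theorem 1.** *A non-zero mixed relation has length at least nine. If its length is nine, it is a multiple of $(\kappa_i\{X_i\})$ for suitable $x,y\in K$, after renumbering.*

**Lemma 6.** *Let $t\in V_i\otimes\Lambda^2V_i$ be mixed and non-zero. There is a place $c$ of $K_i$ such that the contraction of the last slot of $t$ with $\mathrm{ord}_c$ is neither symmetric nor antisymmetric.*

**Proof.** View $t$ as a trilinear form on the dual of its support. This dual is spanned by the forms $\mathrm{ord}_c$. Let $L_+$ and $L_-$ be the spaces of $\ell$ for which $t(\cdot,\cdot,\ell)$ is respectively symmetric and antisymmetric. The cyclic sum of $t$ vanishes, so
$$t(a,b,\ell)-t(b,a,\ell)=-t(\ell,a,b).$$
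Thus $t(\ell,\cdot,\cdot)=0$ for $\ell\in L_+$, and $t(\ell,a,b)=-2t(a,b,\ell)$ for $\ell\in L_-$.

Let $\ell\in L_-$. If $a\in L_+$, then $t(\ell,a,b)=0$. If $a\in L_-$, then $t(\ell,a,b)=2t(a,\ell,b)=4t(\ell,a,b)$, so it vanishes again. If $L_+\cup L_-$ spanned the dual, we would therefore have $t=0$. ∎

**Proof of Theorem 1.** Let $(t_i)$ be the relation, with its zero terms discarded. Write $S_h$ for the set of indices horizontal for $h$. We only consider divisors with $S_h\neq\emptyset$. Proposition 1(2) gives a non-zero relation of weight one on $S_h$, so $|S_h|\ge3$.

**Step 1: the lower bound.** Fix $j$, take $i\ne j$, and choose a place $c$ for $t_i$ as in Lemma 6. Extend it to a divisor $h$ with $j\in S_h$. Contraction with $\mathrm{ord}_h$ gives a relation of weight two whose symmetric and antisymmetric parts are both non-zero. By Proposition 2 it involves at least six vertical indices. The length is thus at least $6+3$.

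From now on suppose that the length is nine. Then $|S_h|=3$ for this divisor. Three pencils carry only one relation of weight one, so Proposition 1(2) gives $t_j=u_j\otimes\omega_j$ with $u_j\in V_j$. Since $t_j$ is mixed, $u_j\wedge\omega_j=0$. As $j$ was arbitrary,
$$t_j=u_j\otimes(u_j\wedge v_j)\qquad(j=1,\dots,9)$$
with $v_j\in V_j$. Put
$$P_j=\langle u_j,v_j\rangle,\qquad A=\langle u_1,\dots,u_9\rangle,\qquad W=\sum P_j.$$
We identify the index $j$ with the point $\mathbb Cu_j$ of $\mathbb P(A)$. These nine points are distinct. For any divisor $h$, contraction of the last slot gives
$$\sum_k u_k\otimes w_k=0,\qquad w_k=\mathrm{ord}_h(v_k)\,u_k-\mathrm{ord}_h(u_k)\,v_k. \tag{2}$$

**Step 2: blocks.** Call $h$ *polar* if $\mathrm{ord}_h$ is non-zero on $A$. In that case call $S_h$ a *block*.

If $\mathrm{ord}_h(u_k)\ne0$, the tensor $u_k\otimes w_k$ is neither symmetric nor antisymmetric. So for polar $h$, Propositions 1 and 2 give the following:

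- $S_h$ consists of three collinear points;
- $w_k\ne0$ for all six other indices;
- $\mathrm{ord}_h(u_k)\neq0$ for at least five of those indices.

In particular the line of a block contains at most four of the nine points.

Every point $i$ belongs to two blocks spanning different lines. Indeed, Lemma 3(2) gives a block containing $i$. If $j$ is another point of it, the same lemma gives $h'$ with $i\in S_{h'}$ and $\mathrm{ord}_{h'}(u_j)\ne0$.

It follows that *no five points are collinear*. A line with at least five points would contain no block. Each of its points would then lie in two blocks, each completed by a pair of points off the line. This requires at least ten distinct pairs among at most four points.

Finally, the relation among the $u_j$ of a block spans the kernel of a linear map defined over $\mathbb Q$. So each $u_j$ is proportional to a rational vector, and the configuration is real.

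**Step 3: $\dim A=3$.** Let $h$ be polar. By (2), the ranks of the two families $(u_k)$ and $(w_k)$, $k\notin S_h$, add up to at most six. If either rank were two, Lemma 1 applied to the contractions of (2) would make each $w_k$ proportional to $u_k$. This is false, so both ranks equal three.

Choose blocks $S,S'$ with $S\cap S'=\{i\}$, and let $R$ consist of the four remaining points. The complements of $S$ and of $S'$ each span a projective plane. Both planes contain $R\cup\{i\}$, which is not collinear. So the planes coincide and contain all nine points.

**Step 4: $\dim W=6$ and $W\cap V_i=P_i$.** Reducing the last slot of $\sum t_k=0$ modulo $A$ gives
$$\sum_k u_k\otimes u_k\otimes(v_k \bmod A)=0. \tag{3}$$
A conic through the nine points would contain the line of a block. It would thus be a union of two lines, containing at most eight of the points. Hence there is no such conic, and (3) imposes six independent relations on the nine vectors $v_k \bmod A$. This gives $\dim W\le6$.

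For a block $S_h$, the sum of the three spaces $W\cap V_k$ lies in the proper subspace $W\cap\ker\mathrm{ord}_h$. Each has dimension at least two, and there is only one relation among them. Therefore $\dim W=6$, each $W\cap V_k$ equals $P_k$, and
$$W\cap\ker\mathrm{ord}_h=\sum_{k\in S_h}P_k .$$
So a block determines $\mathrm{ord}_h|_W$ up to a scalar. Also, the six relations from (3) generate all linear relations among the $v_k\bmod A$.

**Step 5: some line contains four points.** First note:

$(**)$ If $h$ is not polar, its vertical indices are collinear.

Indeed, $\bar u_k=0$ for these indices by Lemma 3(1), whereas $\bar u_i\ne0$ for $i\in S_h$.

Suppose no four points are collinear. If $h$ is not polar, (2) reads $\sum\mathrm{ord}_h(v_k)\,u_k\otimes u_k=0$. By $(**)$ this sum has at most three terms. The squares of three pairwise non-proportional vectors are independent, so $\mathrm{ord}_h$ vanishes on $W$.

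By Lemma 3(3) and Step 4, the forms $\mathrm{ord}_h$ with $i\in S_h$ span the dual of the four-dimensional space $W/P_i$. So every point lies in at least four blocks. These blocks lie on distinct lines and exhaust the other eight points. Every line through two points then contains a third. For a real, non-collinear configuration, this contradicts the Sylvester–Gallai theorem.

**Step 6: three Bol configurations.** Let $L$ be any line containing four of the points, and let $B$ be the set of the other five. There is a non-trivial relation $\sum_{k\in L}c_k\,u_k\otimes u_k=0$. By Step 4 it defines a non-zero linear form on $W/A$, with value $c_k$ on $v_k$ for $k\in L$ and value zero on $v_k$ for $k\in B$. By Lemma 5, *the planes $P_k$, $k\in B$, form a Bol configuration.*

Fix such a line $L$ and send it to infinity. Call a pair of points of $B$ *good* if its direction is one of the four points on $L$. We claim that a pair is good whenever the other three points of $B$ are not collinear. To see this, take the line of $\overline{\mathcal M}_{0,5}$ corresponding to the pair and extend it to a divisor $h$ of $K$. The other three points of $B$ are vertical, so $h$ is polar by $(**)$. The third point of its block must lie on $L$, which proves the claim.

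No four points of $B$ are collinear, since a pair among them would be good and would give five collinear points. Some three points of $B$ are collinear. Otherwise all ten pairs would be good, while each of the four directions could account for at most two pairs.

Suppose there is just one collinear triple $T\subset B$, and let $a,b$ be the other two points. All pairs except possibly $\{a,b\}$ are good. The direction of $T$ is one point of $L$, so $a$ and $b$ both see $T$ in the other three directions. The homothety or translation preserving the line of $T$ and taking $a$ to $b$ therefore permutes $T$. Being real and different from the identity, it is the point reflection in the middle point of $T$. That point is then collinear with $a$ and $b$, a contradiction.

Thus $B$ contains two collinear triples with exactly one common point. A pair containing that point is good. So the lines $L',L''$ of these triples each contain four of the nine points. The lines $L,L',L''$ form a triangle whose vertices belong to the configuration, with two more points on each side. The complement of each side gives a Bol configuration.

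**Step 7: reconstruction.** Number the points of $L$ which are not vertices $1$ and $2$. Put $p=L\cap L''$ and $q=L\cap L'$.

Write the Bol configuration complementary to $L'$ as $\mathcal B(x,y)$, with
$$P_1=P(x),\qquad P_2=P(y),\qquad P_p=P(x/y).$$
The vectors $u_1,u_2,u_p$ are dependent, and the only relation among these pencils is $[x]-[y]=[x/y]$. Hence $u_1\in\mathbb C[x]$ and $u_2\in\mathbb C[y]$.

Similarly, write the configuration complementary to $L''$ as $\mathcal B(x',y')$, with first three planes $P_1,P_2,P_q$. The same argument and Lemma 2 give $x'=x^{\pm1}$ and $y'=y^{\pm1}$. Since $P_p\neq P_q$, this configuration is $\mathcal B(x,1/y)$. Its planes are those of $X_1,X_2,X_6,X_7,X_8$.

We have now identified eight planes. The configuration complementary to $L$ consists of the ninth plane and those of $X_4,X_5,X_7,X_8$. From
$$1-X_7=\frac{1-xy}{1-x},\qquad 1-\frac1{X_8}=\frac{1-xy}{1-y},$$
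we see that $\mathcal B(X_7,1/X_8)$ consists of the planes of $X_7,X_8,X_9,X_4,X_5$. By Lemma 4, the ninth plane is $P(X_9)$.

Finally, $t_1$ is a multiple of $\{x\}$. Subtracting a suitable multiple of $(\kappa_i\{X_i\})$ leaves a mixed relation of length at most eight. It is zero by Step 1. ∎

### 3.2 The equation of the quartic del Pezzo surface

A smooth quartic del Pezzo surface has ten conic fibrations, each with four reducible fibres. Each of its sixteen lines lies in a fibre of exactly five fibrations. For each fibration, the logarithmic forms on the base with poles at the four special values form a three-dimensional space.

By [CP], suitable generators $\sigma_i$ of the third exterior powers of these spaces satisfy $\sum\sigma_i=0$. This relation is the symbol of $\mathrm{HLog}^3$. By [Pi2, §1.2], the abelian relations of this web are spanned by $\mathrm{HLog}^3$ and 35 relations of weights one and two.

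**Theorem 2.** *A non-zero relation with $s_i\in\Lambda^3V_i$ has length at least ten. If its length is ten, it is a multiple of the pull-back of $(\sigma_i)$ from a smooth quartic del Pezzo surface.*

**Proof.** Discard the zero terms. Let $P_i$ be the support of $s_i$, so that $\dim P_i\geq3$. Write $\iota_h$ for contraction with $\mathrm{ord}_h$, and keep the notation $S_h$.

**Step 1: a non-empty $S_h$ has at least five elements.** Let $\mathcal R$ be the space of relations of weight one on $S_h$. By Proposition 1(2), the family $(\bar s_j)_{j\in S_h}$ belongs to $\mathcal R\otimes\Lambda^2V(K_h)$. Hence the $j$-th projection of $\mathcal R$ contains $P_j$, and Bol's bound gives $|S_h|\ge4$.

Suppose $|S_h|=4$. Then $\mathcal R$ has a basis $r^1,r^2,r^3$, and $s_j=a_j\,r_j^1\wedge r_j^2\wedge r_j^3$ with $a_j\neq0$. Expanding $(\bar s_j)$ in this basis shows that the three bivectors
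$$a_j\,\bar r_j^2\wedge\bar r_j^3,\qquad a_j\,\bar r_j^3\wedge\bar r_j^1,\qquad a_j\,\bar r_j^1\wedge\bar r_j^2$$
do not depend on $j$. Intersecting their supports and comparing coefficients, we find that the triples $(\bar r_j^1,\bar r_j^2,\bar r_j^3)$ are proportional to each other.

The four maps $\varphi_j$ in Lie's theorem therefore restrict to the same non-constant map on $h$. Since $r_j^\alpha=\varphi_j^*\eta^\alpha$, the non-zero form $\bar r_j^\alpha$ is independent of $j$. This contradicts $\sum_j\bar r_j^\alpha=0$.

**Step 2: the lower bound.** Call $h$ *special* if $S_h\ne\emptyset$ and some $\iota_hs_i\ne0$. Such divisors exist by Lemma 3(2). A special divisor has at least five vertical indices by Proposition 2, and at least five horizontal ones by Step 1. So the length is at least ten.

Suppose from now on that it is ten. For every special $h$, the supports of the non-zero $\iota_hs_k$ then form a Bol configuration.

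**Step 3: the surface.** Fix a special divisor $h$, with configuration $\mathcal B(x,y)$ on the indices $1,\dots,5$. These indices are vertical. Since $\iota_h\iota_h=0$, the form $\mathrm{ord}_h$ vanishes on each $P(X_k)$. Thus $X_k$ has a constant value different from $0,1,\infty$ on $h$. The centre of $h$ on $\overline{\mathcal M}_{0,5}$ is therefore a point $z$ lying on none of the ten lines. The blow-up $Y$ at $z$ is a smooth quartic del Pezzo surface.

Let $E$ be one of the ten lines, extended to a divisor of $K$. It is special, since $\iota_E\iota_hs_k\neq0$ for each of the three indices $k\le5$ vertical for $E$. Fix such a $k$. Let $f$ be an anharmonic transform of $X_k$ equal to $1$ on $E$, and put $a=f(z)$. We claim that
$$\text{the support of }\iota_Es_k\text{ is }P(f/a). \tag{4}$$

The three indices just mentioned belong to the Bol configurations of both $h$ and $E$, and they carry only one relation of weight one. By $(*)$, the support of $\iota_Es_k$ is therefore $P(g)$, where $[g]=\lambda[f]$ for some rational $\lambda$. Inverting $g$ if necessary, we take $\lambda>0$.

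Choose another line $E'$ on which $f=0$. In the same way, $\iota_{E'}s_k$ has support $P(g')$, where $[g']=\mu[1-f]$ and $\mu>0$. Now $g$ vanishes on $E'$ and $g'$ vanishes on $E$. So
$$\iota_{E'}\iota_Es_k=-\iota_E\iota_{E'}s_k$$
is a non-zero multiple of both $[1-g]$ and $[1-g']$.

Since $\iota_h\iota_Es_k\neq0$ and $\mathrm{ord}_h(g)=0$, we have $g=1$ on $h$. The function $g$ is a constant times a branch of $f^\lambda$, and $a\neq0,\infty$. Hence $\mathrm{ord}_h(1-g)=\mathrm{ord}_h(f-a)$. The same holds for $g'$, so $[1-g]=[1-g']$.

Thus $dg$ is a constant multiple of $dg'$. This means that $g/f$ is a constant multiple of $g'/(1-f)$, and so
$$(\lambda-1)[f]=(\mu-1)[1-f].$$
Therefore $\lambda=1$ and $g=f/a$, which proves (4).

**Step 4: identification.** For $k\leq5$ as above, $\sigma_k$ is a multiple of $[f]\wedge[1-f]\wedge[f-a]$. So $\iota_E\sigma_k$ also has support $P(f/a)$. The Bol configurations of $\iota_Es$ and $\iota_E\sigma$ share three planes, and by Lemma 4 they coincide.

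Consequently every conic fibration of $Y$ containing $E$ in a fibre defines one of our pencils. Every conic fibration of $Y$ contains some such $E$: it has eight lines in its fibres, and only six lines of $Y$ do not come from $\overline{\mathcal M}_{0,5}$. So our ten pencils are those of $Y$. By the description of their abelian relations recalled above, $(s_i)$ is a multiple of $(\sigma_i)$. ∎

### 3.3 Proofs of Theorems A, B and C

Theorem C is Theorem 2 applied to the total antisymmetrization of the symbol of $(\mathcal E)$.

For Theorem A, some symbol is not symmetric. After permuting the slots and antisymmetrizing the last two, we obtain a non-zero relation in the spaces $V_i\otimes\Lambda^2V_i$. If its total antisymmetrization is non-zero, then $N\ge10$ by Theorem 2. Otherwise it is mixed, and Theorem 1 applies.

For Theorem B, applying (1) to the symbol of $(\mathcal T)$ gives $\sum a_k\{f_k\}=0$. The kernel of (1) is spanned by shuffle products. Since $(\mathcal T)$ is genuine, grouping the terms by pencils therefore gives a non-zero mixed relation. Hence $M\ge9$.

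If $M=9$, each pencil contains one argument, and $a_k\{f_k\}=c\,\kappa_k\{X_k\}$ for a constant $c\ne0$. Lemma 2 gives $f_k=X_k^{\pm1}$. Since $\{1/f\}=\{f\}$, we get $a_k=c\,\kappa_k$. ∎

## 4 Application to higher weights

### 4.1 Proof of Theorem D(1)

First, a non-zero relation of weight $m\ge1$ has length at least $m+2$. For $m=1$ this says that $V_i\cap V_j=0$. For larger $m$, Lemma 3(2) gives a divisor whose contraction kills one term and keeps another non-zero, and we use induction.

Let $N_n$ be the least length of a non-zero relation of weight $n$ which is antisymmetric in its last two slots, with $N_n=\infty$ if there is none. A non-elementary equation of weight $n$ has at least $N_n$ terms. Theorems 1 and 2 give $N_3\ge9$.

Let $n\ge4$, and take such a relation with $s_i,s_j\ne0$. Choose a place of $K_i$ whose contraction with the first slot of $s_i$ is non-zero. Extend it to a divisor for which $j$ is horizontal.

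By Proposition 1(1), at least $N_{n-1}$ non-zero terms are vertical. By Proposition 1(2), the horizontal terms carry a non-zero relation of weight $n-2$, so there are at least $n$ of them. Thus $N_n\ge N_{n-1}+n$, and
$$N_n\ge 9+(4+5+\dots+n)=\frac{n(n+1)}2+3.\qquad∎$$

### 4.2 Proof of Theorem D(2)

Let $X$ be the surface and $H$ an ample divisor on it. Taking residues, regard the symbols $s_i$ as elements of $\Lambda^n\mathrm{Div}_{\mathbb C}(X)$. Give $\mathrm{Div}_{\mathbb C}(X)$ the Hermitian product for which distinct prime divisors are orthogonal and $\|D\|^2=H\cdot D$ for a prime divisor $D$.

Put $d_i=H\cdot U_i^*(c)$. As $c$ runs through the singular points of $F_i$, the vectors $e_{i,c}=U_i^*(c)/\sqrt{d_i}$ are orthonormal, because the fibres are reduced. Let $E_i$ be their span, so that $s_i\in\Lambda^nE_i$. We claim that for $i\ne j$,
$$\sum_{c,c'}\langle e_{i,c},e_{j,c'}\rangle^2<2. \tag{5}$$

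Pass to a blow-up on which $U_i$ and $U_j$ are morphisms, and pull back $H$. Let $G_c$ and $G'_{c'}$ denote their fibres, with classes $G$ and $G'$. Put $\nu=G\cdot G'>0$.

Let $Z_{cc'}$ be the largest divisor contained in both $G_c$ and $G'_{c'}$. These divisors are pairwise disjoint and orthogonal to $G$ and $G'$. Moreover,
$$\langle e_{i,c},e_{j,c'}\rangle=\frac{H\cdot Z_{cc'}}{\sqrt{d_id_j}},\qquad 0\le(G_c-Z_{cc'})\cdot(G'_{c'}-Z_{cc'})=\nu+Z_{cc'}^2 .$$

By the Hodge index theorem, the intersection form is negative definite on $\langle G,G'\rangle^\perp$. The projection of $H$ to this space has square $H^2-2d_id_j/\nu$. Bessel's inequality, applied to the non-zero $Z_{cc'}$, gives
$$\frac1\nu\sum(H\cdot Z_{cc'})^2\le\sum\frac{(H\cdot Z_{cc'})^2}{-Z_{cc'}^2}\le\frac{2d_id_j}{\nu}-H^2 .$$
Since $H^2>0$, this proves (5).

So the squares of the singular values of the orthogonal projection $E_j\to E_i$ add up to less than $2$. By the inequality of arithmetic and geometric means, its $n$-th exterior power has norm less than $(2/n)^{n/2}$. Choose $i$ with $\|s_i\|$ maximal. Then
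$$\|s_i\|^2=-\sum_{j\ne i}\langle s_j,s_i\rangle<(N-1)\,(2/n)^{n/2}\,\|s_i\|^2,$$
and therefore $N>(n/2)^{n/2}$. ∎
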